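# Ambiguities and minimal complete experiments in pion- and photo-induced ΛK production

Claude

*Autonomous unpublished manuscript*

**Abstract.** The reconstruction of partial waves with orbital momentum $l\le L$ from exact single-energy data is studied for arbitrary $L$. For $\pi^-p\to\Lambda K^0$, the cross section and the recoil polarization leave in general $4^L$ solutions. Spin rotation data at $2L$ angles remove every removable ambiguity, and $2L-1$ angles may fail. For pseudoscalar photoproduction, all sets consisting of the cross section and three polarization observables are classified. For every $L\ge2$, exactly 223 of the 455 sets determine almost all multipoles up to a common phase, and two polarization observables never suffice. For $L=1$ the number is 196. The result proves a conjecture of Workman et al. It also exhibits ambiguities of a new kind which survive five observables at every $L$.

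## 1 Introduction

Baryon resonances are identified in partial waves, whereas experiments measure quadratic forms in these waves. A single-energy analysis is therefore free of model input only if the forms can be inverted. Anisovich et al. [1] examined this question for $\pi^-p\to\Lambda K^0$. Their fits to the cross section and polarization gave two solutions with $S$ and $P$ waves and six with $D$ waves added. They obtained a unique solution where the spin rotation angle $\beta$ is known, and they named the unique reconstruction of photoproduction amplitudes as the goal of the method.

The discrete ambiguities of pion scattering arise from conjugating zeros of the amplitude [2,3]. Omelaenko [4] carried this idea over to photoproduction. He found that five observables suffice in a truncated analysis, apart from accidental ambiguities; see also [5,6]. Workman et al. [7] then observed numerically that the four observables $I,\Sigma,F,H$ suffice for $L=1$ and $2$, and conjectured the same for all $L$. Simulations by Tiator gave 196 complete sets of four. These are reported in [8], where it is noted that they are not understood algebraically. To our knowledge, no set of four has been proved complete for general $L$.

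In this article we first give the sharp form of the statement on $\beta$. We then solve the four-observable problem of photoproduction for every $L$. Throughout, the data are exact, the waves above $L$ vanish, and amplitudes which differ by a constant phase are identified.

## 2 Pion induced reaction

Let $f$ and $g$ be the non-flip and flip amplitudes, and put $z=\cos\theta$, $t=\tan(\theta/2)$. Truncation at $L$ means that $f$ and $g/\sin\theta$ are arbitrary polynomials in $z$ of degrees at most $L$ and $L-1$. Equivalently,
$$f\pm ig=\frac{h(\pm t)}{(1+t^2)^L},\qquad \deg h\le2L .$$
A bar denotes conjugation of the coefficients of a polynomial. The cross section and polarization give $h\bar h$, and spin rotation at one angle adds the number $h(t)\bar h(-t)$.

Each zero of $h$ can be conjugated without changing $h\bar h$, so there are in general $4^L$ solutions [2]. For $L=1,2$ these are 4 and 16. Smaller counts require real, repeated or mutually conjugate zeros, where $t=\infty$ counts as real.

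A common non-real zero of $f$ and $g/\sin\theta$ can be conjugated without changing any observable. This obstruction is familiar from vectorial phase retrieval [9].

**Theorem 1.** *Let $L\ge1$, and let $f$ and $g/\sin\theta$ have no common non-real zero. Given the cross section and polarization, spin rotation at any $2L$ distinct angles in $(0,\pi)$ fixes the amplitude. For any $2L-1$ angles there is such an amplitude which is not fixed.*

*Proof.* Let $h'\bar h'=h\bar h$. Reducing $h'/h$ to lowest terms gives $h=up$ and $h'=\bar up$, with $u,\bar u$ coprime of degree $k$. The spin rotation data differ by
$$p(t)\bar p(-t)\,[u(t)\bar u(-t)-\bar u(t)u(-t)].$$
The prefactor has at most $2L-k$ positive zeros. The bracket is odd of degree at most $2k-1$, so it has at most $k-1$ positive zeros unless it vanishes identically. Agreement at $2L$ angles thus makes the bracket zero, and then $u$ is even. A zero $t_0$ of $u$ would have non-real $t_0^2$ and give a forbidden common zero. Hence $u$ is constant.

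Conversely, take a real $u$ of degree $2L$ coprime to $u(-t)$. On real polynomials of degree at most $2L$, the map $v\mapsto v(t)u(-t)-u(t)v(-t)$ has kernel $\mathbb Ru$. It is therefore onto the odd polynomials of degree at most $4L-1$. Choose $v$ with image $t\prod_{j=1}^{2L-1}(t^2-t_j^2)$. For small $\epsilon\ne0$, $h=u+i\epsilon v$ satisfies the hypothesis, and $h$ and $\bar h$ have the same data. ∎

## 3 Photo-induced reaction

### 3.1 Amplitudes, multipoles and observables

We arrange the helicity amplitudes of [7] as
$$x\propto(H_2,-H_4,H_1,-H_3),\qquad x=\big(\cos\tfrac\theta2\,f_1,\ \sin\tfrac\theta2\,f_2,\ \cos\tfrac\theta2\sin\theta\,g_1,\ \sin\tfrac\theta2\sin\theta\,g_2\big).\tag{1}$$
By the multipole expansion, eq. (1) of [7], the $4L$ multipoles correspond one-to-one to polynomials in $z$ with
$$\deg f_i\le L,\quad \deg(f_1-f_2)\le L-1,\quad \deg g_i\le L-1,\quad \deg(g_1-g_2)\le L-2 .$$
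We call this space $V_L$, with $L\ge1$.

Let the Pauli matrices $\tau$ act within the pairs $(x_1,x_2)$ and $(x_3,x_4)$, and let $\rho$ act between them. Up to sign, the observables (asymmetries multiplied by the cross section $I$) are the forms $x^\dagger(\rho\otimes\tau)x$ below. We use the same letter for a form and its matrix.

| | $1$ | $\tau_x$ | $\tau_z$ | $\tau_y$ |
|---|---|---|---|---|
| $1$ | $I$ | $C_x$ | $C_z$ | $P$ |
| $\rho_z$ | $E$ | $L_x$ | $L_z$ | $H$ |
| $\rho_x$ | $F$ | $T_x$ | $T_z$ | $G$ |
| $\rho_y$ | $T$ | $O_z$ | $O_x$ | $\Sigma$ |

The two middle columns contain the *recoil observables*. These are trigonometric polynomials of degree at most $2L+1$, and the others have degree at most $2L$. The functions $\Sigma,G,T_x,O_z,E-I,C_z-zI,L_z-zI$ are $\sin^2\theta$ times a polynomial in $z$. The other eight polarization observables are $\sin\theta$ times a polynomial.

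Thus $I$ supplies $2L+1$ real numbers, and an observable $O$ adds at most $2L+\nu(O)$, where
$$\nu=-1\ \text{ for }\Sigma,G,E,\qquad \nu=1\ \text{ for }C_x,L_x,O_x,T_z,\qquad \nu=0\ \text{ otherwise}.\tag{2}$$

The map $g_i\to ig_i$ interchanges $\Sigma\leftrightarrow G$, $F\leftrightarrow T$, $T_x\leftrightarrow O_z$ and $T_z\leftrightarrow O_x$, up to signs. We call it the *mirror*.

### 3.2 Selection rules

The cross section is always included in the data. A *partner* of $x\in V_L$ is an element of $V_L$ with the same data which is not a phase multiple of $x$. A set of polarization observables is *complete* at order $L$ if almost every $x$ has no partner.

Define three classes,
$$\mathcal C_1=\{P,H\},\qquad \mathcal C_2=\{\Sigma,F,T_x,T_z\},\qquad \mathcal C_3=\{G,T,O_z,O_x\}.$$
A triple of polarization observables is *excluded* in the following cases.

* **R1.** It meets at most one of the three classes.
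* **R2.** It lies in $\{E,P,H,\Sigma,T\}$, $\{E,P,H,G,F\}$, $\{E,\Sigma,G\}$ or $\{E,T,F\}$.
* **R3.** It lies in one of seven sets: $\{C_x,C_z\}$ with two of $\Sigma,G,H$; $\{E,O_x,O_z\}$ with $\Sigma$ or $F$; $\{E,T_x,T_z\}$ with $G$ or $T$.
* **R4.** It is $\{\Sigma,G\}$ with one of $T,F,P,H,T_x,O_z,L_z$, or it is $\{P,H,T_x\}$, $\{P,H,O_z\}$, $\{F,T_z,G\}$ or $\{T,O_x,\Sigma\}$.

Applied in this order, the rules remove 183, 20, 18 and 11 of the 455 triples. We call the remaining 223 *admissible*. Among them, the following triples and their mirror images, $14+12+1=27$ in all, are *exceptional*.

* **X1.** $T$ with two members of $\mathcal C_2$ other than the pair $\{T_x,T_z\}$; $G$ with $\{F,T_x\}$ or $\{\Sigma,T_z\}$.
* **X2.** $\{\Sigma,P\}$ with one of $C_x,C_z,L_x,L_z$; $\{\Sigma,H\}$ with $L_x$ or $L_z$.
* **X3.** $\{\Sigma,G,L_x\}$.

**Theorem 2.** *For $L\ge2$, a triple is complete if and only if it is admissible, and no pair is complete. For $L=1$, a triple is complete if and only if it is admissible and not exceptional. For an incomplete set, almost every amplitude has a partner.*

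### 3.3 A criterion for uniqueness

Let $\mathcal D:\mathbb C^n\to\mathbb R^m$, $n\ge2$, consist of Hermitian forms, some combination of which is positive definite. For $\lambda\in\mathbb R^m$ write $\lambda\cdot\mathcal D(x)=x^\dagger A_\lambda x$.

We call $\lambda$ a *stress* at $x$ if $A_\lambda x=0$, that is, if $\lambda$ annihilates the image of the derivative $d\mathcal D_x$. We call $x$ *regular* if $\ker d\mathcal D_x=\mathbb R\,ix$. The next lemma adapts arguments of Connelly [10] and of Gortler, Healy and Thurston [11] from the theory of rigid frameworks.

**Lemma 1.**

(a) *For almost every $x$, each stress at $x$ is a stress at all partners of $x$.*

(b) *If the forms span a space of dimension at most $2n-1$, almost every $x$ has a partner.*

(c) *Either almost every $x$ has a partner or almost no $x$ has one.*

*Proof.* (a) For generic $x$, the point $\mathcal D(x)$ is a smooth point of the Zariski closure $Y$ of the image, and $d\mathcal D_x$ maps onto its tangent space. A stress is then the gradient at $\mathcal D(x)$ of a polynomial vanishing on $Y$. Apply the chain rule at the partner.

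(b) Division by the positive form gives an analytic map $\mathbb{CP}^{n-1}\to\mathbb R^{2n-2}$. If its rank is never full, its generic fibres have positive dimension. Otherwise almost every point lies over a regular value. Such a value has an even number of preimages, because the degree modulo 2 is zero.

(c) Let $N$ be the common kernel of the $A_\lambda$ for all stresses at a generic $x$, and put $k=\dim_{\mathbb C}N$. If $k=1$, part (a) excludes partners.

Let $k\ge2$ and suppose that $A_\mu x\perp N$. Then $A_\mu x=-\sum_iA_{\lambda_i}v_i$ with stresses $\lambda_i$. Extend each $\lambda_i$ smoothly to stresses at nearby points, and let $\dot\lambda_i$ be its derivative along $v_i$. Differentiating $A_{\lambda_i}x=0$ shows that $\mu-\sum\dot\lambda_i$ is a stress. Differentiating $A_{\lambda_i}N=0$ shows that the form $A_{\dot\lambda_i}$ vanishes on $N$. Hence the form $A_\mu$ vanishes on $N$.

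The restriction of any $A_\mu$ to $N$ is therefore determined by the projection of $A_\mu x$ on $N$. Since $x^\dagger A_\mu x$ is real, the restricted forms span at most $2k-1$ dimensions. By (b), points with partners accumulate at $x$. The set of points without partners is thus semialgebraic with empty interior, and so has measure zero. ∎

To prove completeness it is now enough to find an open set without partners. One regular point without a partner also suffices, since $\mathcal D$ is proper and is locally injective up to phase at that point.

### 3.4 Ambiguities of the excluded sets

**R1.** The map $x\to x^*$ changes the sign of $\mathcal C_1$ and $\mathcal C_3$. The map $x\to Ex$ changes the sign of $\mathcal C_2$ and $\mathcal C_3$. All other observables are unchanged. One of these maps, or their product, supplies a partner.

**R2.** Put $x_\pm=(x_1\pm ix_2,\,x_3\pm ix_4)$. Then
$$x_+=e^{i\theta/2}\Phi(\theta),\qquad x_-=e^{-i\theta/2}\rho_z\Phi(-\theta).$$
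Here $\Phi$ is any pair of trigonometric polynomials of degree at most $L$ with $\Phi_2(0)=\Phi_2(\pi)=0$. The non-recoil observables are proportional to $x_+^\dagger\rho x_+\pm x_-^\dagger\rho x_-$. Among them, $\Phi\to\Phi^*$ changes only the signs of $T$ and $\Sigma$. This map and its products with those of R1 give the four sets. They include the double ambiguity of [4].

**R3.** In each row below, the five matrices $\Gamma_k$ anticommute. They commute with the antiunitary map $\kappa x=Yx^*$, which satisfies $\kappa^2=-1$.

| $\Gamma_1,\dots,\Gamma_5$ | $Y$ | $(O,\ YO)$ up to a factor |
|---|---|---|
| $C_x,C_z,\Sigma,G,H$ | $T$ | $(\Sigma,P),\ (G,H),\ (H,G)$ |
| $E,O_x,O_z,\Sigma,F$ | $P$ | $(\Sigma,T),\ (F,G)$ |
| $E,T_x,T_z,G,T$ | $H$ | $(G,T),\ (T,G)$ |

We construct a partner which reverses $O$ and preserves the other four $\Gamma_k$. Impose on $x'\in V_L$ the identities
$$x^\dagger Ox'\equiv0,\qquad x^TYOx'\equiv0 .\tag{3}$$
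The kinematic factors and degree bounds of sect. 3.1 also hold for these polarized forms. In each of the seven cases, (3) therefore consists of $2L+(2L-1)$ complex linear equations in $4L$ unknowns. There is a solution $x'\ne0$.

The Hermitian matrices commuting with $\kappa$ are spanned by $1$ and the $\Gamma_k$. At each angle, the projector on the span of $x$ and $\kappa x$ is thus $(1+\sum n_k\Gamma_k)/2$, with $n_k=\Gamma_k(x)/I(x)$. By (3), $Ox'$ lies in the orthogonal complement, where all $n_k$ are reversed. It follows that
$$I(x)\,\Gamma_k(x')=\pm I(x')\,\Gamma_k(x),$$
with the minus sign only for $\Gamma_k=O$.

For generic $x$, the polynomial $I$ has degree $2L$ and no zero in common with $H$ or with $E$. An example is $\Phi=(e^{iL\theta}+(1+i)e^{-iL\theta},\ \sin\theta)$, for which
$$I=3+2\cos2L\theta+\sin^2\theta,\qquad H=\pm2\sin2L\theta,\qquad I-E=2\sin^2\theta .$$
Hence $I(x)$ divides $I(x')$, and a constant rescaling of $x'$ makes them equal. This is the required partner.

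**R4.** The functions $(P-H)/\sin\theta$, $(T_z-zF)/\sin\theta$ and $(O_x-zT)/\sin\theta$ vanish at $z=\pm1$. Together with (2), this leaves at most $8L-1$ independent numbers for each triple in R4, and Lemma 1(b) applies.

The same lemma excludes pairs for $L\ge2$, since they give at most $6L+3\le8L-1$ numbers.

## 4 Single-energy analysis with $S$ and $P$ waves

For $L=1$ write
$$f_1=a+bz-(1-z)c,\qquad f_2=a+bz+(1+z)c,\qquad g_1=g_2=d,\qquad k=b+c .$$
For complex numbers let $u\cdot v=\operatorname{Re}u^*v$ and $u\times v=\operatorname{Im}u^*v$. Substitution in (1) shows that $I$ gives
$$i_1=a\cdot b,\qquad i_2=|a|^2+|b|^2,\qquad i_3=|b|^2-|c|^2-|d|^2 .$$
The other observables add the following numbers, where $\delta=0$ for $C_{x,z}$ and $\delta=1$ for $L_{x,z}$.

| Observable | Additional data |
|---|---|
| $E$ | $\lvert d\rvert^2$ |
| $P$ or $H$ | $a\times c,\ \ b\times c$ |
| $C_z$ or $L_z$ | $j_1=a\cdot c,\ \ j_2=k\cdot c+\delta\lvert d\rvert^2$ |
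| $C_x$ or $L_x$ | $j_1,\ \ j_2,\ \ b\cdot c$ |
| $\Sigma$ | $c\cdot d$ |
| $F$ | $a\cdot d,\ \ b\cdot d$ |
| $T_x$ | $a\cdot d,\ \ k\cdot d$ |
| $T_z$ | $a\cdot d,\ \ b\cdot d,\ \ c\cdot d$ |

The rows for $G,T,O_z,O_x$ are the last four with $\times$ in place of the dot.

### 4.1 Complete sets

Let $Z$ denote the data $j_1,j_2$. Any two members of $\mathcal C_2$ are equivalent to $T_z$, and any two of $\mathcal C_3$ to $O_x$. Comparing the table with sect. 3.2, we see that the data of every admissible, non-exceptional triple include those of one of the following cases or of its mirror image.

**(1) $P,T_z$.** Take $d>0$. Then $\operatorname{Re}(a,b,c)=u/d$ and $\operatorname{Im}(a,b,c)=su+dv$, with known $u,v\in\mathbb R^3$, $v_3=0$, and unknown real $s$. The numbers $i_1,i_2,i_3$ are linear in $X=d^{-2}+s^2$, $sd$ and $d^2$. For $u=(1,0,1)$ and $v=(0,1,0)$ they equal $sd$, $X+d^2$ and $-X$. The system is thus generically nonsingular.

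**(2) $F,T$ with $P$ or $Z$.** Take $d>0$. The products $ad$ and $bd$ are known, and $i_1$ gives $d$. Then $P$, or the pair $j_1$ and $j_2+i_3$, gives two linear equations for $c$.

**(3) $T_x,O_z$ with $E$, $Z$ or $P$.** Take $d>0$, so that $ad$ and $kd$ are known. Once $d$ is found, $b$ follows from $i_1$ and $2k\cdot b=i_3+|k|^2+d^2$. Now $E$ gives $d$ directly, and $Z$ gives it through $a\cdot k=i_1+j_1$. For $P$ we use
$$i_1\,(a\times k)=|a|^2\,(b\times c)+(a\cdot k)(a\times k-a\times c),$$
which after multiplication by $d^2$ is linear in $d^{-2}$.

**(4) $F,O_z$ with $\Sigma$, $P$ or $Z$.** Take $d>0$, so that $ad$ and $d\operatorname{Re}b$ are known. By $i_1$, the quantity $d\operatorname{Im}b$ is affine in $d^2$, and $i_2$ gives a quadratic for $d^2$. There is thus at most one other solution $(a',b',d')$. It has $d'\neq d$ and does not depend on $c$.

Two linear equations for $c$ come from $\Sigma$ and $O_z$, from $P$, or from $j_1$ and $j_2+i_3$. For the second solution they are either generically inconsistent or give $c'=\Lambda c+c_0$ with a real-linear $\Lambda$. Suppose that this solution survived for a set of $c$ of positive measure. Then $i_3$ would make $\Lambda$ orthogonal, and $O_z$ would give $d'\operatorname{Im}\Lambda c=d\operatorname{Im}c$. This forces $d'=d$, a contradiction.

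**(5) $Z,P$ with $F$ or $T_x$.** Take $c=\sqrt s>0$, so that $ac$ and $c\operatorname{Im}b$ are known. On the open set $i_1/j_1>0$, the equation for $i_1$ makes $y=b\cdot c$ an increasing affine function of $s$. For $\delta=0$ we know $j_2=y+s$. For $\delta=1$ we know $j_2+i_3-i_2=y-|ac|^2/s$. Both are strictly increasing in $s$, so $a,b,c$ are fixed. The last observable gives $d$.

**(6) $E,P,T_x$.** The data $I,E,P$ give the modulus of $\Phi_1=a+b\cos\theta+ic\sin\theta$. This leaves four solutions $(a,b,c)$, independent of $d$. The coefficient of $e^{i\theta}$ is $k/2$, and reflecting a zero $e^{i\theta}=w_0$ in the unit circle multiplies $|k|$ by $|w_0|$. The other three solutions therefore have $|k'|\ne|k|$ generically. But agreement of $a\cdot d$, $k\cdot d$ and $|d|$ on a set of $d$ of positive measure makes $d\mapsto d'$ orthogonal, and forces $|k'|=|k|$.

**(7) $P,T_x,G$.** Consider the point $(a,b,c,d)=(1,1,2,1)$. Since $i_2=2i_1=2$, every solution has $a=b$ and $|a|=1$. Then $c^*d=2$ and $|c|^2+|d|^2=5$, so $(c,d)=(2,1)$ or $(1,2)$ up to phase. The equations $a\times c=0$ and $a\cdot d=1$ give $a=1$ or $a=1/2$ respectively, and the latter is impossible.

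For regularity take $\dot d$ real. Then $G$ and $P$ make all variations real, and the remaining equations are
$$\dot a+\dot b=\dot a+\dot d=\dot b-2\dot c-\dot d=\dot b+\dot c+3\dot d=0 .$$
They have only the zero solution.

**(8) $Z,G$ with $F$ or $T_x$.** Consider the point $(1,2i,1,i)$ and take $a=\sqrt s$, where $s\le i_2-i_3=3$. The identity
$$(a\times u)(c\times d)=(a\cdot c)(u\cdot d)-(a\cdot d)(u\cdot c)$$
gives $b=2i/\sqrt s$ in the case of $F$, and $k=(1+2i)/\sqrt s$ in the case of $T_x$. In both cases $d=i\sqrt s$. For $F$, the value of $i_2$ gives $s=1$ or $4$. For $T_x$, the values of $i_3$ and $j_2$ give $(2\delta-1)s^2-(4+2\delta)s+5=0$, with roots $1$ and $\pm5$. Hence $s=1$, and $c=1$ follows.

With $\dot a$ real, the linearized equations for $I$, $Z$ and $a\cdot d$ leave only the direction $(1,-i/2,-1+i,0)$. It changes both $b\cdot d$ and $k\cdot d$, so the point is regular.

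### 4.2 Exceptional sets

For $L=1$ each exceptional triple leaves, generically, finitely many solutions and more than one.

* In X1, the data $T_z,T$ fix everything except the sign of $c\times d$.
* In X1, the data $T_z,G$ consist of seven numbers and are incomplete by Lemma 1(b). Take $d>0$. By $i_3$ and $i_2$, the squares $(d\operatorname{Im}b)^2$ and $(d\operatorname{Im}a)^2$ are quadratics in $d^2$ with leading coefficients $1$ and $-1$. Then $i_1$ gives a nonzero quartic for $d^2$.
* In X2, the substitution of case (5) and the value of $i_2$ leave at most two solutions $(a,b,c)$. Then $i_3$ and $\Sigma$ fix $d$ up to reflection in the line $\mathbb Rc$.
* In X3, $c^*d$ and $|c|^2+|d|^2$ leave two choices of $(c,d)$. Then $|a|,|b|,a\cdot c,b\cdot c$ are known. Reflecting both $a$ and $b$ in $\mathbb Rc$ gives a partner.

This proves Theorem 2 for $L=1$.

For a triple $\mathcal S$, let $\widehat{\mathcal S}$ consist of $\mathcal S$ and the products of its commuting pairs. We have
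$$\Sigma T\propto P,\quad FT_x\propto C_x,\quad FT_z\propto C_z,\quad \Sigma T_z\propto L_x,\quad \Sigma L_z\propto T_x ,$$
and in each relation any two of the matrices give the third. These products bring every exceptional triple under case (1), (2), (5) or (8), up to the mirror. Thus $\widehat{\mathcal S}$ is complete at $L=1$ for every admissible $\mathcal S$.

## 5 Single-energy analysis with $D$ and higher waves

Fix an admissible triple $\mathcal S=\{O_1,O_2,O_3\}$ and put $O_0=1$. Let $\mathcal M$ be the real span of $O_0,\dots,O_3$. We pass from $L$ to $L+1$ by studying amplitudes which almost vanish at one angle.

### 5.1 Linearized equations

**Lemma 2.** *For almost every $x\in V_L$, the solutions $q\in V_{L+1}$ of*
$$\operatorname{Re}x^\dagger O_jq\equiv0,\qquad j=0,\dots,3,\tag{4}$$
*take values in a real space of dimension at most three at each angle $0<\theta<\pi$.*

*Proof.* At fixed $\theta$, regard $f_i,g_i$ and their conjugates as eight coordinates. Let $\omega=dO_0\wedge\dots\wedge dO_3$, evaluated at $x(\theta)$ and continued to complex $\theta$. We determine its zeros and its growth.

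*(i) Angles with $\sin\theta\ne0$.* Replace $x^*$ by an independent $y\in V_L$. Then $\omega=0$ means that $mx=0$ and $y^Tm=0$ for some nonzero $m\in\mathcal M\otimes\mathbb C$. The values of $x$ and $y$ range over $\mathbb C^4$ if $L\ge2$. If $L=1$ they range over the hyperplane $n^Tx=0$, where $n=(0,0,-\sin\frac\theta2,\cos\frac\theta2)$. We claim that $\omega=0$ has codimension at least two at each angle.

If $\omega=0$, the quartic $\Delta(x)=\det(O_0x,\dots,O_3x)$ vanishes at both $x$ and $y$. The claim follows whenever $\Delta$ has no factor $n^Tx$. There are three such cases.

* If all $O_j$ commute, $\Delta$ is the product of the components in the joint eigenbasis. The vector $n$ is not an eigenvector of any member of $\mathcal C_2\cup\mathcal C_3$.
* If exactly one pair anticommutes, $\Delta\propto x_1^2x_4^2-x_2^2x_3^2$ in a suitable basis. The case of two anticommuting pairs reduces to this on multiplying all $O_j$ by a member of the commuting pair.
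* If all pairs anticommute and $O_1O_2\propto O_3$, then $\Delta\propto(x_1x_4-x_2x_3)^2$ in a suitable basis.

In the remaining case the triple extends to five anticommuting matrices $O_1,\dots,O_5$. Let $m=\sum m_jO_j$. Then $\{m,O_4\}=2m_0O_4$ and $[m,O_4O_j]=-2m_jO_4$ for $j=1,2,3$, and similarly for $O_5$. So $\omega=0$ implies $y^TO_4x=y^TO_5x=0$.

On the hyperplane both forms have rank at least two, so they are irreducible. If they were proportional there, $n$ would lie in both the row and the column space of one of the nilpotent rank-two matrices $O_4\pm iO_5$. This would give $n^Tn=0$, whereas $n^Tn=1$. The claim is proved.

The angle is only one parameter. Hence, for generic $x$, the form $\omega$ has no zero with $\sin\theta\ne0$.

*(ii) Forward and backward angles.* Near $\theta=0$ we have $x\simeq(h,\theta v,\theta u,\theta^2t)$. The four coefficients are free, except that $t=u/2$ for $L=1$. Up to constant factors and multiples of $I\simeq|h|^2$, the leading terms are as follows.

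| Order | Leading terms |
|---|---|
| $\theta$ | $C_x,L_x$: $h\cdot v$; $\ P,H$: $h\times v$; $\ F,T_z$: $h\cdot u$; $\ T,O_x$: $h\times u$ |
| $\theta^2$ | $E$: $\lvert u\rvert^2$; $\ C_z$: $\lvert v\rvert^2$; $\ L_z$: $\lvert u\rvert^2+\lvert v\rvert^2$ |
| $\theta^2$ | $T_x,\Sigma$: $h\cdot t\pm v\cdot u$; $\ O_z,G$: $h\times t\pm v\times u$ |
| $\theta^3$ | $P-H$: $u\times t$; $\ F-T_z$: $v\cdot t$; $\ T-O_x$: $v\times t$ |

If $\mathcal S$ contains a pair from the last row, replace one member by the difference. If it contains $T_x,\Sigma$ or $O_z,G$, use their sum and difference. Set $h=1$. The forms involving $t$ then have independent $t$-derivatives at generic points, also when $t=u/2$.

By R1, at most one of $E,C_x,C_z,L_x,L_z$ occurs. The forms not involving $t$ therefore have independent differentials unless they are $\operatorname{Re}u,\operatorname{Im}u,|u|^2$. By R2 and R3 this happens only for $\{E,T_z,O_x\}$. For that triple replace $E$ by
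$$I^2-E^2-T_z^2-O_x^2=4|x_1x_4+x_2x_3|^2\simeq4\theta^4|ht+uv|^2 ,$$
which restores independence.

Thus $\omega$ vanishes to an exact order $n_0$. It is the sum of the three orders in the table, increased by two if $\mathcal S$ contains a pair from the last row or equals $\{E,T_z,O_x\}$. The symmetry $x(\theta)\to\tau_xx(\pi-\theta)$ gives the same order at $\pi$. So $\omega/\sin^{n_0}\theta$ is polynomial in $z$ and has no zeros.

*(iii) Large $w=e^{i\theta}$.* Use the coordinates $U=w^{-L-1/2}x_+$ and $W=w^{-L+1/2}x_-$, together with their analogues for $x^*$. They have finite limits. The limits $U,W\in\mathbb C^2$ are free, except that $W_2=U_2$ for $L=1$.

Let $\rho$ run over $1,\rho_x,\rho_y,\rho_z$. Up to constant factors, the leading terms of the eight non-recoil observables are $w^{2L}$ times the real and imaginary parts of $W^\dagger\rho U$. The two recoil observables in a row of the table in sect. 3.1 share a leading term $w^{2L+1}U^\dagger\rho U$, with a different $\rho$ for each row. A combination of the two has leading term $w^{2L-1}W^\dagger\rho W$, and we use it when both belong to $\mathcal S$.

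A dependence between the differentials of the four leading forms reads
$$m_1U+m_2^\dagger W=0,\qquad m_2U+m_3W=0 .$$
Here $m_2$ is a real combination of matrices $\rho$ or $i\rho$, one for each non-recoil observable including $I$. The matrix $m_1$ involves at most three $\rho$, and $m_3$ is a real multiple of one $\rho$, present only for a recoil pair.

For generic $U$, any three of the vectors $\rho U,i\rho U$ are independent over $\mathbb R$. Indeed, the kernels of the singular combinations of three such matrices fill at most a curve in $\mathbb{CP}^1$. The dependence is now excluded as follows.

* If $m_3$ is present, $m_2$ has at most two terms. Varying $W_1$ moves $\rho W$ out of their real span, so $m_3=0$ generically.
* If $m_3=0$ and $m_2$ has at most three terms, then $m_2=0$ and hence $m_1=0$.
* If $m_2$ has four terms, then $m_1=m_3=0$. The equation $m_2U=0$ fixes $m_2$ up to a factor, and $m_2^\dagger W=0$ forces $m_2=0$ for generic $W_1$.

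So $\omega$ has exact order $w^{8L+n_\infty}$ in these coordinates. Here $n_\infty$ is the number of recoil observables in $\mathcal S$, reduced by two for a recoil pair.

*(iv) Conclusion.* Comparison with (2) gives
$$e:=4+n_\infty-n_0=1+\sum_{O\in\mathcal S}\nu(O)-2p .$$
Here $p=1$ if $\mathcal S=\{E,T_z,O_x\}$ or if $\mathcal S$ contains one of the pairs
$$\{P,H\},\quad\{F,T_z\},\quad\{T,O_x\},\quad\{T_x,T_z\},\quad\{O_x,O_z\},$$
and $p=0$ otherwise. To have $e<0$, a triple must combine $\{P,H\}$ or two of $\Sigma,G,E$ with a member of weight $\nu\le0$, or one of the other pairs with a member of weight $-1$. All such triples fall under R1–R4. Hence $e\ge0$.

Suppose that $ix,q_1,q_2,q_3$ solve (4) and are independent at some angle. Contract them with the volume form of the eight coordinates. The result is a nonzero polynomial four-form equal to $\varphi(z)\,\omega/\sin^{n_0}\theta$, and $\varphi$ is a polynomial by (i) and (ii).

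In the coordinates of (iii), the volume form is $O(w^{8L-8})$, the vector $ix$ is bounded, and $q_i=O(w)$. Therefore $\varphi=O(w^{-1-e})$. This gives $\varphi=0$, a contradiction. ∎

### 5.2 Amplitudes near a zero

Let $x\in V_L$ and $z_0\in(-1,1)$ be generic, and put $x_0=x(z_0)$. We call $r\in\mathbb C^4$ *transverse* if $r\notin\mathcal Mx_0$. When all $O_j$ commute we require more: in the joint eigenbasis, no component of $r$ is a real multiple of that of $x_0$.

**Lemma 3.** *Let $r$ be transverse. For almost every $\xi\in\mathbb C^4$ one has $\mathbb C^4=\mathcal M\xi\oplus\mathcal Mx_0$, and the solution $\alpha,\gamma\in\mathcal M$ of*
$$\alpha\xi+\gamma x_0+r=0\tag{5}$$
*has invertible $\alpha$.*

*Proof.* In the commuting case, (5) separates into components and the statement is immediate. In the other cases let $\mathcal A$ be the real algebra generated by $\mathcal M$. We first show that $m\mapsto mx_0$ is a bijection $\mathcal A\to\mathbb C^4$.

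If all pairs anticommute, then $\mathcal A\cong M_2(\mathbb C)$, with $\mathcal M$ the Hermitian matrices. The relation $mx_0=0$ gives $m^\dagger mx_0=0$, so $m=0$ by step (i) above.

In the mixed cases, let $J$ be the member of $\mathcal S$ commuting with both others, or else the product of the commuting pair. On the two eigenspaces of $J$, in suitable bases,
$$\mathcal A=M_2(\mathbb R)\oplus M_2(\mathbb R),\qquad \mathcal M=\{(v+s_+u,\ v+s_-u)\}.$$
Here $u$ is a fixed invertible symmetric matrix, $s_\pm$ are real, and $v$ runs over a complement of $u$ in the symmetric matrices. We have $J\ne E$ by R1, so $n$ is not an eigenvector of $J$ for generic $z_0$. The projection of $x_0$ on either eigenspace is therefore generic and has independent real and imaginary parts. This gives the bijection.

Equation (5) now reads $\alpha\xi+\gamma+r=0$ in $\mathcal A$. For singular $\alpha$ it requires $\ker\alpha$ to annihilate $\gamma+r$ from the left. The numbers of free real parameters are at most the following.

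| Singular $\alpha\neq0$ | $\alpha$ | $\gamma$ | $\xi$ |
|---|---|---|---|
| anticommuting case, rank one | 2 | 1 | 4 |
| mixed case, block ranks 1, 2 | 3 | 2 | 2 |
| mixed case, block ranks 1, 1 | 2 | 1 | 4 |
| mixed case, block ranks 0, 2 | 1 | 1 | 4 |

In the first row, the kernel vector $\chi$ must satisfy $\operatorname{Im}\chi^\dagger r\chi=0$. This removes one of the three parameters of $\alpha$, because $r$ is not Hermitian. In rows one, three and four, $\gamma$ is fixed up to a multiple of $\alpha$. Every total is below eight, and $\alpha=0$ is excluded by transversality. So $\alpha$ is invertible for almost every $\xi$.

For the direct sum, repeat the count with $r=0$. The first row gains one parameter, and invertible $\alpha$ gives eight. The common scale of $\alpha$ and $\gamma$ removes one in every case, so the dependent $\xi$ again form a null set. ∎

### 5.3 Adding one partial wave

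**Lemma 4.** *Suppose that at order $L$ almost every amplitude has finitely many partners for $\mathcal S$, up to phase, and that $\widehat{\mathcal S}$ is complete. Then $\mathcal S$ is complete at order $L+1$.*

*Proof.* Divide the odd observables by $\sin\theta/\sin\theta_0$, where $z_0=\cos\theta_0$. The data $\mathcal D(x)$ are then four polynomials in $z$. Let $\mathcal D(x,q)$ be the associated symmetric real-bilinear map.

Choose $(x,z_0)$ generic. Then $x$ is regular, and each of its finitely many partners differs from $x$ *at $z_0$* in some observable of $\widehat{\mathcal S}$.

Evaluation at $z_0$ maps $V_{L+1}$ onto $\mathbb C^4$ with kernel $(z-z_0)V_L$. Fix a linear right inverse $\xi\mapsto\hat\xi$. For $\epsilon\ne0$, every element of $V_{L+1}$ has the form $y=(z-z_0)x'+\epsilon\hat\xi'$, and
$$\mathcal D(y)=(z-z_0)^2\Psi_2+\epsilon(z-z_0)\Psi_1+\epsilon^2\Psi_0 ,$$
where
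$$\Psi_2=\mathcal D(x')+2\epsilon R(x',\xi')+O(\epsilon^2),\qquad \Psi_{1,j}=2\operatorname{Re}x_0'^\dagger O_j\xi'+O(\epsilon),\qquad \Psi_{0,j}=\xi'^\dagger O_j\xi' .$$
Here $x'_0=x'(z_0)$, the terms $\Psi_0$ and $\Psi_1$ are constants, and
$$R(x',\eta)=\frac{\mathcal D(x',\hat\eta)(z)-\mathcal D(x',\hat\eta)(z_0)}{z-z_0}.$$
For $\epsilon\ne0$, the map $\Psi^\epsilon=(\Psi_2,\Psi_1,\Psi_0)$ is equivalent to the data at order $L+1$.

*Choice of a stress.* For a stress $\lambda$ at $x$, define $r(x')\in\mathbb C^4$ by $\operatorname{Re}r(x')^\dagger\eta=\lambda\cdot R(x',\eta)$. Let $\eta$ lie in the four-dimensional real orthogonal complement of $\mathcal Mx_0$. It is orthogonal to $r(x)$ for all stresses exactly when $R(x,\eta)=\mathcal D(x,q')$ for some $q'\in V_L$. This says that $q=\hat\eta-(z-z_0)q'$ solves (4), with $q(z_0)=\eta$. By Lemma 2 this cannot hold for all such $\eta$, so some stress has $r(x)\notin\mathcal Mx_0$.

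In the commuting case, let $\eta_k$ be the projection of $ix_0$ on the $k$-th joint eigenline. Solvability of (4) with $q(z_0)=\eta_k$ is a rank condition, so it holds for almost all $x$ or for almost none. The maps of R1 permute the four eigenlines transitively, because none of the three fixes all of $\mathcal S$. Solvability for one $k$ would thus give it for all four, contrary to Lemma 2.

In every case we can therefore fix $\lambda$ with $r(x)$ transverse.

*The limit $\epsilon\to0$.* Take $\xi$ as in Lemma 3 and put $X=(x,\xi)$. This point is regular for $\Psi^0$. Indeed, after a phase rotation is subtracted, a kernel vector has $\dot x=0$, and $\dot\xi$ is orthogonal to $\mathcal M\xi\oplus\mathcal Mx_0$.

The rank of $d\Psi^\epsilon_X$ is therefore constant for small $\epsilon$. The stress $(\lambda,0,0)$ extends analytically to a stress
$$\big(\lambda+O(\epsilon),\ \epsilon\gamma+O(\epsilon^2),\ \epsilon\alpha+O(\epsilon^2)\big),$$
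where $\mathbb R^4$ is identified with $\mathcal M$. At order $\epsilon$, its $\xi$-equation is (5) with $r=r(x)$. So $\alpha$ is invertible.

Assume that $\mathcal S$ is incomplete at order $L+1$. By Lemma 1, for almost every $X$ and all $\epsilon=1/N$ with large integer $N$, there is a partner $X_\epsilon$ of $X$ sharing this stress. The cross section bounds $X_\epsilon$. Along a subsequence $X_\epsilon\to(x',\xi')$, and
$$\mathcal D(x')=\mathcal D(x),\qquad \operatorname{Re}x_0'^\dagger O_j\xi'=\operatorname{Re}x_0^\dagger O_j\xi,\qquad \alpha\xi'+\gamma x_0'+r(x')=0 .\tag{6}$$

Suppose first that $x'=x$ after a choice of phase. Then (5) and (6) give $\xi'=\xi$. Choose phases with $X^\dagger X_\epsilon>0$. Since $\Psi^\epsilon$ is quadratic, its derivative at $(X+X_\epsilon)/2$ annihilates $X_\epsilon-X$. A limit of the normalized differences lies in $\ker d\Psi^0_X$ and is real-orthogonal to $iX$. This contradicts regularity.

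Hence $x'$ is a partner of $x$. There are finitely many, so one fixed $x'$ occurs for a set of $\xi$ of positive measure. Eliminating $\xi$ and $\xi'$ from (5) and (6) gives
$$\operatorname{Re}x_0'^\dagger O_j\alpha^{-1}\big(\gamma x_0'+r(x')\big)=\operatorname{Re}x_0^\dagger O_j\alpha^{-1}\big(\gamma x_0+r(x)\big).$$
By (5), $\xi$ is a smooth function of $(\alpha,\gamma)\in\mathbb R^8$. The identity therefore holds on a set of $(\alpha,\gamma)$ of positive measure. Being rational, it holds identically.

Set $\alpha=1$ and compare the terms linear in $\gamma$. We obtain
$$x_0'^\dagger\{O_j,O_k\}\,x_0'=x_0^\dagger\{O_j,O_k\}\,x_0\qquad\text{for all }j,k .$$
So $x$ and $x'$ agree at $z_0$ in every observable of $\widehat{\mathcal S}$. This contradicts the choice of $(x,z_0)$. ∎

By sect. 4, every admissible triple satisfies the hypotheses of Lemma 4 at $L=1$, and is therefore complete at $L=2$. A complete triple satisfies the hypotheses trivially, so induction covers all higher orders. With sect. 3.4 and Lemma 1(c), this proves Theorem 2.

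## 6 Summary and Conclusions

For $\pi^-p\to\Lambda K^0$, spin rotation data at $2L$ angles select the amplitude whenever any measurement can, and this number is optimal. The angles may all lie in the forward hemisphere.

For photoproduction with $L\ge2$, the smallest complete experiments containing the cross section have four observables. There are exactly 223 of them, and the list does not depend on $L$. It contains $\{I,\Sigma,F,H\}$, which proves the conjecture of [7]. For this set, $8L$ values suffice: $2L+1$, $2L-1$, $2L$ and $2L$ respectively, each at arbitrary distinct angles in $(0,\pi)$. The list also contains $\{I,\Sigma,P,O_x\}$, which in $\gamma p\to\Lambda K^+$ needs only a linearly polarized beam and the $\Lambda$ decay.

For $L=1$ there are 196 complete sets of four. This agrees with Tiator's numerical count [8], although we have not compared the lists entry by entry. The other 27 sets, among them $\{I,\Sigma,T,F\}$, become complete only when $D$ waves are present. Conversely, the seven five-observable sets of R3 remain ambiguous at every order, and their partners are obtained from the linear equations (3).

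Theorem 2 concerns exact data and allows a null set of amplitudes with accidental ambiguities. It gives no bound on the amplification of experimental errors. In particular, an ambiguity which is broken only by small high multipoles can persist approximately in a fit [12].
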